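\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\inn{\operatorname{Inn}}
\def\mlt{\operatorname{Mlt}}
\def\aut{\operatorname{Aut}}
\def\sym{\operatorname{Sym}}
\def\endom{\operatorname{End}}
\def\F{\mathbb F}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\GL{\mathrm{GL}}
\def\GU{\mathrm{GU}}
\def\GO{\mathrm{O}}
\def\POm{\mathrm{P}\Omega}

\title{Loops with solvable inner mapping groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finite loop with a solvable inner mapping group is solvable, and
has a solvable multiplication group, unless it maps onto a nonassociative loop
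of order $5$ or $13$. In general, such a loop is an extension of a solvable
loop by a direct product of loops of these two orders. We also construct a
nontrivial perfect loop with a solvable multiplication group, so Vesanen's
solvability theorem fails for infinite loops.
\end{abstract}

\maketitle

\section{Introduction}

A group is solvable as soon as its inner automorphism group is. For a loop $Q$,
the inner mapping group $\inn Q$ is no longer a factor of $Q$, and the question
of what $\inn Q$ says about $Q$ and about the multiplication group $\mlt Q$ has
been studied since Bruck \cite{Bruck}. The answer differs from the associative
one already when $\inn Q$ is abelian, as shown by the loops of Cs\"org\H{o}
\cite{Csorgo} and of Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV1}. The known
implications are surveyed in \cite{DV2}. This paper settles the solvable case
for finite loops.

Vesanen \cite{Vesanen} proved that a finite loop is solvable if its
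multiplication group is solvable. A series of papers has supplied conditions on
$\inn Q$ under which the multiplication group of a finite loop is solvable. It
suffices that $\inn Q$ is abelian (Niemenmaa and Kepka \cite{NK}), of order
$2p$ (Cs\"org\H{o} and Niemenmaa \cite{CN}), of order $pq$ (Dr\'apal
\cite{DrapalOrbits}), nilpotent (Mazur \cite{Mazur}), or one of certain direct
products (Lepp\"al\"a and Niemenmaa \cite{LN}). As far as we know, the question
has remained open even for supersolvable groups and for groups of odd order.

Solvability of $\inn Q$ alone does not suffice. Call a loop \emph{exceptional}
if it is
\begin{enumerate}
\item[$\bullet$] a nonassociative loop of order $5$, or
\item[$\bullet$] the loop $F^*/\{1,-1\}$ of order $13$, where $F$ is a
nonassociative semifield of order $27$.
\end{enumerate}
These loops are simple. Their multiplication groups are $S_5$ and $\PSL_3(3)$,
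and their inner mapping groups are the solvable groups $S_4$ and
$3^2{:}\GL_2(3)$; see \cite{Nagy} and Lemma \ref{Lm:Exceptional}. Our main
result says that there is no other obstruction.

\begin{theorem}\label{Th:Main}
Let $Q$ be a loop with a finite inner mapping group. Then $\inn Q$ is solvable
if and only if $Q$ has a solvable normal subloop $S$ such that
\begin{enumerate}
\item[(i)] $Q/S$ is a direct product of finitely many (possibly zero)
exceptional loops, and
\item[(ii)] the kernel of the natural homomorphism $\mlt Q\to\mlt(Q/S)$ is
solvable.
\end{enumerate}
\end{theorem}

In particular, a finite simple loop with a solvable inner mapping group has
prime order. The solvability criteria listed above are special cases of the
following one.

\begin{corollary}\label{Cr:Main}
Let $Q$ be a loop such that $\inn Q$ is finite and solvable. Then the following
conditions are equivalent:
\begin{enumerate}
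\item[(i)] $Q$ is solvable,
\item[(ii)] $\mlt Q$ is solvable,
\item[(iii)] no factor loop of $Q$ is exceptional.
\end{enumerate}
They hold whenever $S_4$ is not a homomorphic image of $\inn Q$, for instance
when $\inn Q$ is supersolvable, metabelian, or of odd order.
\end{corollary}

Finiteness cannot be dropped, either here or in Vesanen's theorem.

\begin{theorem}\label{Th:Infinite}
For every prime $p$ there are infinite loops $Q_0$, $Q_1$, each the union of a
chain of finite loops whose multiplication groups are $p$-groups, such that:
\begin{enumerate}
\item[(i)] $\mlt Q_0$ is solvable of derived length at most four, but
$Q_0'=Q_0$,
\item[(ii)] $\inn Q_1$ is solvable of derived length at most four, but
$\mlt Q_1$ is not solvable if $p$ is odd.
\end{enumerate}
In particular, the derived length of a finite solvable loop is not bounded by
any function of the derived length of its multiplication group.
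\end{theorem}

The proof of Theorem \ref{Th:Main} requires us to understand the primitive
groups with solvable point stabilizers that \emph{contain} the multiplication
group of a loop. In Section \ref{Sc:Carry} we obtain general obstructions from
the fact that a translation moves all points along the same orbital. Parabolic
actions of groups of Lie type are treated in Section \ref{Sc:Parabolic}. (Some
actions of classical groups were excluded earlier by Vesanen
\cite{VesanenClassical}, and for the projective line we quote Dr\'apal
\cite{DrapalPGL}.) The other almost simple groups are eliminated in Section
\ref{Sc:Remaining}, and the proof is completed in Section \ref{Sc:Structure}.
The loops of Theorem \ref{Th:Infinite} are constructed in Section
\ref{Sc:Infinite}, which can be read independently.

Theorem \ref{Th:Main} depends on the classification of finite simple groups
through results of Li \cite{Li}, Li and Zhang \cite{LZ}, and Burness
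\cite{Burness}, the last of which uses machine computation. We use no further
machine computation. Maximal subgroups, character degrees and centralizer
orders of individual simple groups are taken from \cite{Atlas}.

\subsection{Background on loops}

A \emph{loop} is a set $Q$ with a multiplication and a neutral element $1$ in
which all \emph{translations} $L_x:y\mapsto xy$ and $R_x:y\mapsto yx$ are
bijective. The translations generate the group $\mlt Q$, and $\inn Q$ is the
stabilizer of $1$ in $\mlt Q$. If $y\ne z$ then $R_z^{-1}R_y$ is a
\emph{derangement}, that is, it has no fixed point.

The \emph{normal subloops} of $Q$ are the blocks of $\mlt Q$ that contain $1$.
If $K$ is one of them, then $\mlt Q$ induces $\mlt(Q/K)$ on the corresponding
system of blocks, and $\inn Q$ induces $\inn(Q/K)$. Thus $Q$ is simple if and
only if $\mlt Q$ is primitive. The \emph{center} $Z(Q)$ consists of the elements
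that commute and associate with all elements, and it is the set of fixed points
of $\inn Q$. The \emph{derived subloop} $Q'$ is the least normal subloop whose
factor is an abelian group, and $Q$ is \emph{solvable} if its derived series
reaches $1$.

A finite \emph{semifield} is a finite, not necessarily associative, ring with
identity and without zero divisors. Every semifield of order $8$ is a field,
and there are nonassociative semifields of order $27$; see \cite{Knuth}.

\section{Permutation groups that carry a loop}\label{Sc:Carry}

We say that a permutation group $G$ \emph{carries} the loop $Q$ if
$\mlt Q\le G\le\sym(Q)$. Such a group is transitive, and the neutral element
can be moved to any prescribed point by conjugation. In order to show that $G$
carries no loop, we are free to enlarge $G$.

In Sections \ref{Sc:Carry}--\ref{Sc:Remaining}, $G$ carries a finite loop $Q$
of order $n>1$, and $H$ is the stabilizer of $1$ in $G$. Since $L_x\in G$,
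\begin{equation}\label{Eq:Basic}
    (y_1,\dots,y_k)\text{ and }(R_{y_1}x,\dots,R_{y_k}x)
    \text{ lie in the same orbit of }G.
\end{equation}
In particular, all pairs $(x,R_yx)$ lie in the orbit of $(1,y)$.

\subsection{Suborbits and invariant graphs}

The inner mappings with two prescribed fixed points used in the next proof are
a familiar tool, cf.\ \cite{DrapalOrbits}.

\begin{lemma}\label{Lm:Regular}
If $G$ is primitive and almost simple, then $H$ has no regular orbit.
\end{lemma}
\begin{proof}
The permutations $L_{xy}^{-1}R_yL_x$ and $R_{yx}^{-1}L_yR_x$ fix both $1$ and
$y$. If $y$ lies in a regular orbit $\Delta$ of $H$, we therefore have
$(xz)y=(xy)z$ and $y(zx)=z(yx)$ for all $x$, $z$. Taking $x=1$ shows that $y$
commutes with all elements, and the two identities then yield $y\in Z(Q)$.

By primitivity, the orbital digraph with arcs $(x,xy)$, $y\in\Delta$, is
connected. Hence $\Delta$ generates $Q$, and $Q$ is an abelian group. An almost
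simple primitive group with a regular abelian subgroup is $2$-transitive, by
\cite[Theorem 1.1]{Li}. So $G$ is sharply $2$-transitive and has a regular
abelian normal subgroup, a contradiction.
\end{proof}

Let $\sim$ be the adjacency relation of a $G$-invariant simple graph on $Q$.
For neighbors $y$, $z$ of $1$, we say that $z$ is \emph{separated} from $y$ if
$1$ is the only common neighbor of $y$ and $z$.

\begin{lemma}\label{Lm:Separated}
For each $y\sim1$, at most one neighbor of $1$ is separated from $y$.
\end{lemma}
\begin{proof}
If $z\sim 1$ then $zy=L_zy\sim L_z1=z$ and $zy=R_yz\sim R_y1=y$. So $zy=1$
whenever $z$ is separated from $y$.
\end{proof}

\begin{lemma}\label{Lm:Extraspecial}
Suppose that $H=N_G(Z)$, where $Z$ has prime order, and that $E\unlhd H$
satisfies $E'=Z$. For $u=g(1)$, put $Z_u=gZg^{-1}$ and $E_u=gEg^{-1}$. For
$u\ne v$, let $u\sim v$ if $Z_u\le E_v$ and $Z_v\le E_u$. Then the subgroups
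$Z_y$, $y\sim1$, commute with one another.
\end{lemma}
\begin{proof}
Assume that $y\sim1\sim z$ and $[Z_y,Z_z]\ne1$. Every common neighbor $w$ of
$y$ and $z$ satisfies $Z_w=E_w'=[Z_y,Z_z]$, so $z$ is separated from $y$. The
group $Z_y$ fixes $1$ and $y$. It does not fix $z$, because
$[Z_y,Z_z]=Z\not\le Z_z$. The $Z_y$-orbit of $z$ now contradicts Lemma
\ref{Lm:Separated}.
\end{proof}

\subsection{The centralizer algebra}

The commutativity of the centralizer algebra, with which the next proof begins,
is well known \cite{JS}. Part (i) is related to the modular obstructions to
sharply transitive sets in \cite{MN}.

\begin{lemma}\label{Lm:Algebra}
Let $r$ be the number of orbits of $H$.
\begin{enumerate}
\item[(i)] If $p$ is a prime not dividing $n$, then
$\endom_G(\overline{\F}_pQ)$ contains $r$ nonzero pairwise orthogonal
idempotents.
\item[(ii)] Suppose that all nontrivial constituents of the permutation
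character have degree at least $m$. If $y$ lies in an $H$-orbit of length $k$,
then $|C_G(R_y)|>m(n/k-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Eq:Basic}, the adjacency operator of an $H$-orbit $\Delta$ is
$A_\Delta=\sum_{y\in\Delta}R_y$. These operators form a basis of
$\endom_G(\mathbb CQ)$, and they commute since they lie in the span of $G$. So
$\mathbb CQ$ is a sum of $r$ inequivalent irreducible modules. Denote their
characters by $\chi_i$, their dimensions by $m_i$, and the projections onto
them by $E_i$. The entries of the matrix $E_i$ are constant on orbitals, and
thus
\begin{equation}\label{Eq:Trace}
    \chi_i(R_y)=\operatorname{tr}(E_iR_y)=\sum_{x\in Q}E_i(x,xy)=nE_i(1,y).
\end{equation}

(i) By \eqref{Eq:Trace}, the entries of $nE_i$ are algebraic integers. Hence
the $E_i$ can be reduced modulo a prime ideal over $p$, and a nonzero
idempotent matrix has a nonzero reduction.

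(ii) Let $\Delta$ be the orbit of $y$. By \eqref{Eq:Trace}, $\chi_i(R_z)$ is
the same for all $z\in\Delta$, so $A_\Delta$ acts on the $i$th module as the
scalar $k\chi_i(R_y)/m_i$. The trace of $A_\Delta A_\Delta^{\mathsf T}$ is
$nk$, whence
\begin{displaymath}
    \frac nk=\sum_i\frac{|\chi_i(R_y)|^2}{m_i}\le1+\frac{|C_G(R_y)|-1}{m}
\end{displaymath}
by column orthogonality.
\end{proof}

\subsection{Products, subsets and partitions}

\begin{lemma}\label{Lm:Product}
Suppose that $G=\sym(\Gamma)\wr S_k$ in the product action on $Q=\Gamma^k$,
where $|\Gamma|\ge3$. Then $\mlt Q\le\sym(\Gamma)^k$.
\end{lemma}
\begin{proof}
Let $y$ differ from $1$ in the $i$th coordinate only. By \eqref{Eq:Basic},
$R_y$ changes exactly one coordinate of every $x\in Q$. If the image of $R_y$
in $S_k$ moves an index $j$, then $R_y$ preserves the $j$th coordinate of a
random $x$ with probability $1/|\Gamma|<1/2$. There cannot be two such indices,
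so $R_y\in\sym(\Gamma)^k$. It follows that $R_y$ acts on the $i$th coordinate
alone. Consequently, $L_x1=x$ and $L_xy=R_yx$ differ in the $i$th coordinate,
and the image of $L_x$ in $S_k$ fixes $i$. This holds for all $x$ and $i$. The
argument for right translations is symmetric.
\end{proof}

\begin{lemma}\label{Lm:Subsets}
Let $m\ge5$ and $2\le k\le m-2$. Then $S_m$ acting on $k$-subsets carries no
loop.
\end{lemma}
\begin{proof}
Otherwise \eqref{Eq:Basic} provides $g\in S_m$ such that $|X\cap gX|=k-1$ for
every $k$-subset $X$. If $g$ moves at least four letters, choose moved letters
$a$ and $b\notin\{a,ga,g^{-1}a\}$. A set $X$ containing $a$, $b$ and avoiding
$ga$, $gb$ gives a contradiction. If $g$ moves at most three letters, it fixes
some $k$-subset.
\end{proof}

\begin{lemma}\label{Lm:Partitions}
The group $S_{ab}$ acting on partitions into $b$ blocks of size $a$, where $a$,
$b\in\{3,4\}$, carries no loop. Neither does $S_9$ acting on the affine planes
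of order three with a given set of points.
\end{lemma}
\begin{proof}
In the last case put $a=3$ and refer to lines as blocks. Let $t$ be a
transposition with $y=t(1)\ne1$, and let $c$ be the proportion of the blocks of
$1$ that are also blocks of $y$. Put $g=R_y$. By \eqref{Eq:Basic}, if
$\pi\in Q$ and a block $X\in\pi$ are chosen at random, then $gX\in\pi$ with
probability $c$.

Let $\alpha$ be the proportion of the $a$-subsets that are fixed by $g$. Let
$\beta$ be the maximum, over $a$-subsets $Y\ne X$, of the probability that
$Y\in\pi$ given that $X\in\pi$. Then
\begin{equation}\label{Eq:Average}
    c\le\alpha+(1-\alpha)\beta.
\end{equation}
For partitions, $\beta=(b-1)/\binom{ab-a}{a}$. For planes, $\beta=1/5$, since
$9$ of the $45$ triples meeting a line once are lines, as are $2$ of the $20$
triples disjoint from it.

Suppose that $g$ is not a transposition. Then there is a triple of letters that
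no $g$-invariant set splits, or there are two disjoint pairs with this
property. Counting the $a$-subsets that remain, we obtain
\begin{displaymath}
\begin{array}{c|ccccc}
    (a,b)&(3,3)&(4,3)&(3,4)&(4,4)&\text{planes}\\ \hline
    \alpha\le&1/4&3/11&17/44&2/5&1/4\\
    \beta&1/10&1/35&1/28&1/165&1/5\\
    c&1/3&1/3&1/2&1/2&1/2
\end{array}
\end{displaymath}
and \eqref{Eq:Average} fails in every column. So $g$ is a transposition. This
disposes of partitions, because a transposition fixes one of them.

A nontrivial automorphism of an affine plane of order three fixes at most three
points. So $t$ can be any transposition, and at most one transposition maps a
given plane to another. Both $R_y$ and $L_xtL_x^{-1}$ are transpositions that
map $x$ to $xy$, and hence $L_xtL_x^{-1}$ does not depend on $x$. Then every
$L_x$ commutes with all transpositions, which is absurd.
\end{proof}

\section{Parabolic actions}\label{Sc:Parabolic}

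In this section $G$ is primitive and almost simple, with socle $T$.

\subsection{Reduction to doubly transitive groups}

We count ${}^2F_4(2)'$ and $G_2(2)'$ among the groups of Lie type.

\begin{lemma}\label{Lm:Parabolic}
If $T$ is of Lie type and $H$ is parabolic, then $T$ has Lie rank one, or
$T=\PSL_d(q)$ acts on points or on hyperplanes.
\end{lemma}
\begin{proof}
If $T$ is ${}^2F_4(2)'$ or $G_2(2)'$, replace both $T$ and $G$ by $\aut T$. Let
$p$ be the characteristic, $B$ a Borel subgroup of $T$, and $W$ the Weyl group,
with set of simple reflections $I$. Let $H\cap T$ be the parabolic subgroup
containing $B$ that belongs to $J\subset I$. Then $p\nmid n$. The group
$N_G(B)$ acts on $I$ by diagram automorphisms. Since $H$ is maximal,
$I\setminus J=\{s_1,\dots,s_m\}$ is a single orbit, and so $m\le3$.

The algebra $\mathcal H=\endom_T(\overline{\F}_p[T/B])$ has the standard basis
$a_w$, $w\in W$, and $a_s^2=-a_s$ for $s\in I$. By \cite{Norton}, its
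irreducible representations are the linear characters $\psi_K$, $K\subseteq I$,
where $\psi_K(a_s)=-1$ for $s\in K$ and $\psi_K(a_s)=0$ for $s\notin K$. We have
$\endom_T(\overline{\F}_pQ)=e\mathcal He$ for the idempotent
$e=\sum_{w\in W_J}a_w$. Since $a_se=0$ for $s\in J$, we get $\psi_K(e)=0$
unless $K\subseteq I\setminus J$.

To each of the $r$ idempotents $\varepsilon$ of Lemma \ref{Lm:Algebra}(i),
assign the family $\{K;\;\psi_K(\varepsilon)=1\}$ of subsets of $I\setminus J$.
These families are nonempty, pairwise disjoint, and invariant under $N_G(B)$.
A transitive group of degree $m\le3$ has $m+1$ orbits on subsets, so
$r\le m+1$.

The orbitals of $T$ correspond to the double cosets $W_JwW_J$, and double
cosets fused by $G$ have the same minimal length. The elements
$s_1\cdots s_i$, $0\le i\le m$, are minimal in their double cosets. As
$r\le m+1$, no double coset can have minimal length greater than $m$.

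If $m\ge2$, then $T$ is untwisted and $J$ is invariant under a nontrivial
diagram automorphism, hence under conjugation by the longest element $w_0$. The
minimal length in $W_Jw_0W_J=w_0W_J$ is the number of positive roots outside
the subsystem spanned by $J$. This number exceeds $m$, a contradiction. So
$m=1$, there are only two double cosets, and $T$ is $2$-transitive. The
$2$-transitive parabolic actions are those in the statement, by \cite{CKS}.
\end{proof}

\subsection{Invariant linear spaces}

Suppose that $G$ preserves a system of $s$-element subsets of $Q$, called
\emph{lines}, such that any two points lie on exactly one line.

\begin{lemma}\label{Lm:Lines}
Let $\ell$ be a line through $1$ and let $x\in Q$. Then one of the following
holds:
\begin{enumerate}
\item[(a)] the line $x\ell$ is invariant under all $R_z$, $z\in\ell$,
\item[(b)] $(xz)w=(xw)z$ for all $z$, $w\in\ell$, and the $s$ lines
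$R_z(x\ell)$, $z\in\ell$, are distinct, meet pairwise, and no three of them are
concurrent. In particular, they cover $s(s+1)/2$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in\ell$ put $\ell_z=(x\ell)z$. Then $\ell_z=(xz)\ell$, because for
$z\ne1$ both lines contain the distinct points $xz$ and $(xz)z$. Hence
$(xz)w\in\ell_z\cap\ell_w$ for all $z$, $w\in\ell$.

If $\ell_z=\ell_w$ for some $z\ne w$, then each $\ell_v$ contains the two points
$(xz)v$, $(xw)v$ of this line, and (a) follows. Otherwise $(xz)w=(xw)z$ is the
unique common point of $\ell_z$ and $\ell_w$ for $z\ne w$. For a fixed $z$ these
points are distinct, which gives (b).
\end{proof}

\begin{lemma}\label{Lm:Unitary}
The socle of $G$ is not $\PSU_3(q)$, $q\ge3$, acting on isotropic points.
\end{lemma}
\begin{proof}
Otherwise $G$ preserves the Hermitian unital in $\mathrm{PG}(2,q^2)$, with
$s=q+1\ge4$. By O'Nan \cite{ONan}, no four lines of this unital meet pairwise
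in six distinct points. So we are always in case (a) of Lemma \ref{Lm:Lines}.
For $y\ne1$, every point of the unital therefore lies on a line fixed by
$g=R_y$. Thus $g$ is a collineation of $\mathrm{PG}(2,q^2)$ that fixes at least
$q^2-q+1$ lines and no isotropic point.

If four fixed lines are in general position, then $g$ fixes pointwise a
subplane over a subfield of order $m$, where $m^2+m+1\ge q^2-q+1$. This forces
$m\in\{q,q^2\}$. But every subplane of order $q$ contains an isotropic point,
since a ternary quadratic form over $\F_q$ has a nontrivial zero.

Otherwise at least $q^2-q>q+1$ fixed lines pass through one point. Then $g$
fixes all lines through that point, so it is a central collineation. Its axis,
like every line, contains an isotropic point.
\end{proof}

\begin{lemma}\label{Lm:Ree}
The socle of $G$ is neither ${}^2G_2(q)$, $q=3^f\ge27$, acting on $q^3+1$
points, nor $\PSL_2(q)$, $q=2^f\ge8$, acting on the cosets of $D_{2(q+1)}$.
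\end{lemma}
\begin{proof}
In both cases $G/T$ is cyclic of order dividing $f$, and the involutions of $T$
correspond bijectively, by means of their fixed point sets, to the lines of a
$G$-invariant linear space. These are the Ree unital, with $s=q+1$, and the
Witt--Bose--Shrikhande space, with $s=q/2$; see \cite{BDD}. A nontrivial element
of $T$ fixes at most $s$ points. In a Ree group, the centralizer of a
derangement has order at most $q+\sqrt{3q}+1$ and contains at most three
involutions \cite{Ward}. In $\PSL_2(q)$, it is a cyclic group of odd order
$q-1$.

Let $\ell$ be a line through $1$ and let $A=\langle R_z;\;z\in\ell\rangle$. As
$s>f$, some derangement $d=R_z^{-1}R_w$ with $z$, $w\in\ell$ lies in $T$. It
fixes at most three lines in the first case and none in the second. Hence more
than $s$ points $x$ satisfy (b) of Lemma \ref{Lm:Lines}. The commutators
$[R_z,R_w]$, $z$, $w\in\ell$, lie in $T$ and fix all these points. So $A$ is
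abelian and $A\cap T\le C_T(d)$. Moreover, (b) shows that $|A|\ge s(s+1)/2$.

In the first case this contradicts $|A|\le f(q+\sqrt{3q}+1)$. In the second
case, let $e=|A:A\cap T|$ and $q=q_0^e$. Some element of $A$ acts on $C_T(d)$ by
$\lambda\mapsto\lambda^{\pm q_0}$. Therefore
\begin{displaymath}
    |A|\le e(q_0+1)\le q+1<q(q+2)/8=s(s+1)/2,
\end{displaymath}
again a contradiction.
\end{proof}

\subsection{Suzuki groups}

Let $q=2^f\ge8$ with $f$ odd, and let $\theta=2^{(f+1)/2}$. We recall the
following from \cite{Luneburg}. The group $\mathrm{Sz}(q)$ acts on
$V=\langle e_0,e_1,e_2,e_3\rangle=\F_q^4$ and is $2$-transitive on the ovoid
$\mathcal O$ formed by $\langle e_3\rangle$ and the points spanned by
\begin{displaymath}
    u=(1,x,y,z),\quad\text{where }x,y\in\F_q\text{ and }z=xy+x^{\theta+2}+y^\theta.
\end{displaymath}
No three points of $\mathcal O$ are collinear, and the plane
$\langle e_0,e_1,e_2\rangle$ meets $\mathcal O$ only in $\langle e_0\rangle$.
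The group contains the reversal of coordinates, and the Sylow $2$-subgroup
fixing $\langle e_3\rangle$ acts by $(x,y)\mapsto(x+a,\,y+b+a^\theta x)$.

Let $Z_u$ be the center of the Sylow $2$-subgroup fixing the point $u$. It has
$q$ orbits on the remaining points. We have
$[V,Z_{e_3}]=\langle e_2,e_3\rangle$, and conjugation by the above mappings
yields
\begin{displaymath}
    [V,Z_u]=\langle u,u'\rangle,\quad\text{where }u'=(0,1,x^\theta,y+x^{\theta+1}).
\end{displaymath}

\begin{lemma}\label{Lm:Suzuki}
The socle of $G$ is not $\mathrm{Sz}(q)$ acting on $\mathcal O$.
\end{lemma}
\begin{proof}
Suppose it is. Since $(q^2+1)/f>q+1$, some coset of $T$ contains more than
$q+1$ right translations. Among these we can find distinct $R_a$, $R_b$, $R_c$
with $c\in Z_ab$. Then $g=R_bR_a^{-1}$ and $h=R_cR_a^{-1}$ lie in $T$, so they
are linear. By \eqref{Eq:Basic}, the points $u$, $gu$, $hu$ are distinct and
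$hu\in Z_u(gu)$, for every $u\in\mathcal O$. Hence
\begin{equation}\label{Eq:Det}
    0=\det(u,u',gu,hu)=\sum_{i<j}p_{ij}\,D_{ij}(u)
\end{equation}
for all $x$, $y\in\F_q$. Here $D_{ij}(u)=\det(e_i,e_j,gu,hu)$ is a quadratic
form in $u$, and
\begin{gather*}
    p_{01}=1,\quad p_{02}=x^\theta,\quad p_{03}=p_{12}=y+x^{\theta+1},\\
    p_{13}=y^\theta,\quad p_{23}=y^2+x^{2\theta+2}+x^\theta y^\theta.
\end{gather*}
Taking $x=y=0$ gives $D_{01}(e_0)=0$. It suffices to prove that also
$D_{02}(e_0)=0$. Indeed, the plane spanned by $e_0$, $ge_0$, $he_0$ is then
$\langle e_0,e_1,e_2\rangle$, although it contains three points of
$\mathcal O$.

The right hand side of \eqref{Eq:Det} is a linear combination of products
$p_{ij}\mu$, where $\mu$ is a monomial of degree at most two in $x$, $y$, $z$.
The coefficient of $p_{02}\cdot1$ is $D_{02}(e_0)$. Give $x$, $y$, $z$ the
weights $1$, $\theta+1$, $\theta+2$. Since $\theta^2\equiv2\pmod{q-1}$, this
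defines a grading modulo $q-1$ of the algebra of functions on $\F_q^2$. The
five displayed functions $p_{ij}$ have weights $0$, $\theta$, $\theta+1$,
$\theta+2$, $2\theta+2$. So the weights of our products lie between $0$ and
$4\theta+6$. If $q\ge32$ then $4\theta+6<\theta+q-1$, the only product of weight
congruent to $\theta$ is $p_{02}\cdot1$, and we are done.

If $q=8$ then $\theta=4$, $p_{02}=x^4$, and the other products of weight $4$
modulo $7$ are represented by the reduced polynomials
\begin{align*}
    p_{01}yz&=xy^2+x^6y+y^5,& p_{02}xz&=x^6y+x^4+x^5y^4,\\
    p_{03}xy&=xy^2+x^6y,& p_{03}z&=xy^2+y^5+x^4+x^5y^4,\\
    p_{13}y&=y^5,& p_{13}z^2&=y^5+x^5y^4+x^2y^6,\\
    p_{23}x&=xy^2+x^4+x^5y^4.
\end{align*}
The sum of the coefficients of $x^4$, $x^5y^4$ and $x^2y^6$ is $0$ for each of
these and $1$ for $p_{02}$. Hence $D_{02}(e_0)=0$ once more.
\end{proof}

\subsection{The exceptional loops}

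\begin{lemma}\label{Lm:Exceptional}
The multiplication group of an exceptional loop is $S_5$ or $\PSL_3(3)$.
Conversely, suppose that $\mlt Q$ is almost simple and that its socle is
$\PSL_2(q)$ acting on the projective line, or $\PSL_3(q)$, $q\le3$, acting on
the projective plane. Then $Q$ is exceptional.
\end{lemma}
\begin{proof}
The nonassociative loops of order five all belong to the noncyclic isotopy
class of Latin squares of that order, whose members contain a $2\times2$
subsquare. So their multiplication groups contain a permutation of cycle type
$(2,3)$, and are equal to $S_5$.

Let $F$ be a semifield of order $27$ and $K=F^*/\{1,-1\}$. Then
$\mlt K\le\PSL_3(3)$. If $K$ is a group, the left multiplications of $F$ are
closed under composition, and $F$ is associative. Otherwise $K$ is simple and
not solvable, so $\mlt K$ is not solvable \cite{Vesanen}. As all proper
subgroups of $\PSL_3(3)$ are solvable, $\mlt K=\PSL_3(3)$.

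Now for the converse. Dr\'apal \cite{DrapalPGL} proved that a loop carried by
$\mathrm{P\Gamma L}_2(q)$ on the projective line is an abelian group if
$q\ge5$. This leaves $q=4$, when $|Q|=5$.

In the case of a plane, let $\Sigma$ consist of $0$ and of all matrices in
$\GL_3(q)$ that induce left translations. Let $a$, $b$, $c$ be distinct
collinear points, and let $A$, $B$, $C\in\Sigma$ induce $L_a$, $L_b$, $L_c$.
Since right translations are collineations, for every vector $v\ne0$ there are
unique $\alpha$, $\beta\in\F_q^*$ with $Cv=\alpha Av+\beta Bv$. If $q=2$, this
says that $C=A+B$. If $q=3$, the four kernels of $C\pm A\pm B$ cover $\F_3^3$
and intersect trivially in pairs. Were they all proper, they would cover at
most $8+2+2+2<26$ nonzero vectors. So $C=\pm A\pm B$, and the two choices of
$c$ show that $A+B$, $A-B\in\Sigma$.

Thus $\Sigma$ is closed under addition. Let $e$ span the point $1$, and let
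$A_v$ be the unique element of $\Sigma$ with $A_ve=v$. Then $v\circ w=A_vw$
defines a semifield $F$ of order $q^3$ with $Q=F^*/\F_q^*$. It is not a field,
so $q=3$.
\end{proof}

\section{The remaining almost simple groups}\label{Sc:Remaining}

Burness determined the base sizes of all almost simple primitive groups with
solvable point stabilizers. We need only the list of actions in which the base
size can exceed two, and we omit his conditions on $G/T$.

\begin{theorem}[Burness, Theorem 2 and Tables 4--7 of \cite{Burness}]\label{Th:Burness}
Let $G$ be a finite almost simple primitive group with socle $T$, whose point
stabilizer $H$ is solvable and has no regular orbit. Up to isomorphisms between
small simple groups, one of the following holds:
\begin{enumerate}
\item[(i)] $T$ is of Lie type and $H$ is parabolic,
\item[(ii)] $T$ is $A_5$, $A_6$, $M_{11}$ or $\PSL_2(q)$ acting on pairs, or
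$A_7$ or $M_{12}$ acting on triples, of points of its natural action,
\item[(iii)] $T$ is an alternating group acting as in Lemma
\ref{Lm:Partitions},
\item[(iv)] $T=\PSL_2(q)$, $q\ge7$, and $H$ is the normalizer of a nonsplit
torus,
\item[(v)] $T$ and $H$ are as in Table \ref{Tb:Cases}.
\end{enumerate}
\end{theorem}

Case (i) includes the actions of $A_8\cong\PSL_4(2)$ on $35$ and $105$ points,
of $\PSL_2(7)\cong\PSL_3(2)$ on $7$ points, of $\PSU_3(3)\cong G_2(2)'$ on $63$
points, and of $\PSU_4(2)\cong\PSp_4(3)$ on $40$ points.

\begin{table}[ht]
\begin{displaymath}
\begin{array}{rll|rll}
    &T&\text{type of }H&&T&\text{type of }H\\ \hline
    1&\PSL_3(3)&\GL_1(3)\times\GL_2(3)&12&\Omega_7(3)&\GO_4^+(3)\times\GO_3(3)\\
    2&\PSL_3(4)&\GU_3(2)&13&\POm_8^+(3)&\GO_4^+(3)\wr S_2\\
    3&\PSU_3(4)&\GU_1(4)\wr S_3&14&\Omega_8^+(2)&\GO_2^-(2)\times\GU_3(2)\\
    4&\PSU_4(3)&\GU_1(3)\wr S_4&15&\mathrm{Fi}_{22}&N_G(3^{1+6})\\
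    5&\PSp_6(3)&\mathrm{Sp}_2(3)\wr S_3&16&\mathrm{Fi}_{23}&N_G(3^{1+8})\\
    6&\Omega_8^+(2)&\GO_2^-(2)\wr S_4&17&M_{12}&N_G(2^{1+4}{:}S_3)\\
    7&\PSU_5(2)&\GU_2(2)\times\GU_3(2)&18&M_{12}&N_G(4^2{:}D_{12})\\
    8&\PSL_4(3)&\GL_2(3)\wr S_2&19&M_{12}&N_G(3^{1+2})\\
    9&\PSL_4(3)&\GO_4^+(3)&20&J_2&N_G(2^{2+4})\\
    10&\PSU_6(2)&\GU_3(2)\wr S_2&21&\PSL_3(3)&\GL_1(27)\\
    11&\PSU_4(3)&\GU_2(3)\wr S_2&&&
\end{array}
\end{displaymath}
\caption{The individual cases of Theorem \ref{Th:Burness}}\label{Tb:Cases}
\end{table}

\subsection{Separated neighbors}

\begin{lemma}\label{Lm:Cases1}
A group in case \emph{(iv)} with $q$ odd, or in rows $1$--$10$ of Table
\ref{Tb:Cases}, carries no loop.
\end{lemma}
\begin{proof}
In each case we give an invariant graph, a neighbor $y$ of $1$, and at least
two neighbors $z$ of $1$ that are separated from $y$, contrary to Lemma
\ref{Lm:Separated}.

\emph{Case (iv), $q$ odd.} The vertices are the internal points of a conic,
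adjacent when orthogonal. The valency is $(q+1)/2\ge4$, and two distinct points
have at most one common neighbor.

\emph{Row 1.} The vertices are the nonincident point-line pairs of
$\mathrm{PG}(2,3)$. Let $(P,\ell)\sim(P',\ell')$ if $P\in\ell'$ and
$P'\in\ell$. Two neighbors $(P',\ell')$, $(P'',\ell'')$ of $(P,\ell)$ with
$P'\ne P''$ and $\ell'\ne\ell''$ are separated, since a common neighbor must be
$(\ell'\cap\ell'',P'P'')$.

\emph{Row 2.} The group $\aut T$ acts on a distance-transitive graph on these
$280$ points with intersection array $\{9,8,6,3;1,1,3,8\}$; see \cite{vBC}. The
graph has no quadrangles, so any two neighbors of $1$ are separated.

\emph{Rows 3--5.} The vertices are the orthogonal decompositions
$\{V_1,\dots,V_t\}$, $t\ge3$, of the natural module into isometric summands.
Two decompositions are adjacent if they share exactly $t-2$ summands. The space
$V_1\perp V_2$ has at least two decompositions $V_1'\perp V_2'$ in which both
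summands project onto $V_1$ and onto $V_2$. In the unitary cases every new
decomposition has this property. In the symplectic case take the graphs of
$\varphi$ and $-\varphi$ for an isometry $\varphi:V_1\to V_2$. Decompose
$V_2\perp V_3$ in the same way, and let
\begin{displaymath}
    y=\{V_1',V_2',V_3,V_4,\dots\},\quad z=\{V_1,V_2'',V_3'',V_4,\dots\}.
\end{displaymath}
A common neighbor $w$ contains one of $V_1'$, $V_2'$, $V_3$ and one of $V_1$,
$V_2''$, $V_3''$. The only orthogonal pair so obtained is $V_3$, $V_1$. Hence
$w$ contains neither $V_1'$ nor $V_2'$, so it contains $V_1$, $V_3,\dots,V_t$,
and $w=1$.

\emph{Row 6.} View $V=\F_4^4$ as an orthogonal space over $\F_2$ with the form
$\sum v_i\bar v_i$. The vertices are the orthogonal decompositions of $V$ into
four anisotropic planes, and $1$ consists of the coordinate axes
$V_1,\dots,V_4$. The elements of order three with a $2$-dimensional fixed space
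form an $\aut T$-invariant class (the class $3D$ of \cite{Atlas}). Let distinct
vertices $u$, $v$ be adjacent if $O_3(T_u)\cap O_3(T_v)$ contains such an
element. Here $O_3(T_u)\cong3^4$ is the product of the rotation groups of the
summands, so adjacent decompositions share a summand.

Obtain $y$ by replacing $V_1$, $V_2$, $V_3$ with another unitary frame of their
sum. Obtain $z$ from $V_2$, $V_3$, $V_4$ in the same way, but use the conjugate
$\F_4$-structure on $V_3$. There are three choices for $z$. The new summands of
$y$ and of $z$ have the form
\begin{displaymath}
    \{(\xi,a\xi,b\xi,0);\;\xi\in\F_4\},\quad
    \{(0,\eta,c\bar\eta,d\eta);\;\eta\in\F_4\},\quad abcd\ne0.
\end{displaymath}
They are not orthogonal, since $\operatorname{Tr}(\xi(a\bar\eta+b\bar c\eta))$
does not vanish identically. So a common neighbor contains $V_4$ and $V_1$. It
equals $1$, because $V_2\perp V_3$ has only six nonsingular vectors.

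\emph{Rows 7 and 8.} In row 7, the vertices are the pairs of orthogonal
nonisotropic points of a unitary space with orthonormal basis $e_1,\dots,e_5$.
For rows 8 and 9 we use the Klein correspondence. It makes $\aut T$ act by
similarities on a space over $\F_3$ with an orthogonal basis $e_1$, $e_2$,
$e_3$, $f_1$, $f_2$, $f_3$, where the $e_i$ have norm $1$ and the $f_i$ have
norm $-1$. In row 8, the vertices are the hyperbolic $2$-spaces, that is, the
pairs of orthogonal points of norms $1$ and $-1$.

In both rows let two pairs be adjacent if they share a point, and take
\begin{displaymath}
\begin{array}{lll}
    1=\{e_1,e_2\},&y=\{e_1,\,e_2+e_3+e_4\},&z=\{e_2,\,e_1+e_4+ae_5\},\ a\in\F_4^*,\\
    1=\{e_1,f_1\},&y=\{e_1,\,f_1+e_2+f_2\},&z=\{f_1,\,e_1+e_2\pm f_3\},
\end{array}
\end{displaymath}
respectively. A common neighbor consists of a point of $y$ and a point of $z$,
and $1$ is the only orthogonal pair of this kind.

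\emph{Row 9.} The vertices are the decompositions $U\perp U^\perp$ with
$\dim U=3$, where we denote by $U$ the summand that has an orthonormal basis.
There are exactly three points of norm $1$ in $U$ and three points of norm $-1$
in $U^\perp$. Let $U'\sim U$ if $U'$ is spanned by one of the former and two of
the latter. This relation is symmetric, and it is invariant under similarities
since $U'^\perp$ is spanned by the other three points.

Let $1$ be $U=\langle e_1,e_2,e_3\rangle$, and let
$y=\langle e_3,f_1,f_2\rangle$, $z=\langle e_1,f_i,f_j\rangle$. A neighbor $W$
of $y$ is spanned by one of $e_3$, $f_1+f_2$, $f_1-f_2$ and two of $f_3$,
$e_1+e_2$, $e_1-e_2$. If $W\ne U$, then $W\cap U$ is
$\langle e_3,e_1\pm e_2\rangle$, $\langle e_1,e_2\rangle$ or
$\langle e_1\pm e_2\rangle$. The corresponding list for $z$ arises by
interchanging $e_1$ and $e_3$, and the two lists are disjoint.

\emph{Row 10.} The vertices are the decompositions $U\perp U^\perp$ of $\F_4^6$
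with $\dim U=3$. Write $\pi_U$ for the orthogonal projection onto $U$, and let
two vertices be adjacent if their projections commute. Let $1$ be given by $U$,
with orthonormal bases $e_1$, $e_2$, $e_3$ of $U$ and $f_1$, $f_2$, $f_3$ of
$U^\perp$. Put $v=e_1+e_2+e_3$, $y=\langle e_2,e_3,f_1\rangle$ and
$z=(U\cap v^\perp)+\langle f_2\rangle$. A second choice of $z$ is obtained by
interchanging $f_2$ and $f_3$.

The operator $\nu=\pi_y+\pi_z$ acts on $U^\perp$ as
$\operatorname{diag}(1,1,0)$, and on $U$ as the nilpotent Jordan block
$e_2\mapsto v\mapsto e_2+e_3\mapsto0$. Both summands of a common neighbor are
invariant under $\pi_y$ and $\nu$, so $\nu$ acts on one of them, say $W$, as a
nilpotent Jordan block of size three. Then $W$ contains a vector $u+af_3$ with
$u\in U$ and $\nu^2u\ne0$, and hence contains
$\nu U=\langle e_1,e_2+e_3\rangle$. As
$\pi_y(u+af_3)\in u+\langle e_1\rangle$, we get $u\in W$ and $W=U$.
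\end{proof}

\subsection{Normalizers of subgroups of prime order}

\begin{lemma}\label{Lm:Cases2}
A group in rows $11$--$16$ of Table \ref{Tb:Cases} carries no loop.
\end{lemma}
\begin{proof}
In each case $H=N_G(Z)$ with $Z$ of prime order $p$, and $E=O_p(H\cap T)$
satisfies $E'=Z$. We show that the conclusion of Lemma \ref{Lm:Extraspecial}
fails.

\emph{Rows 11--13.} Here $T=\POm(V)$, where $V$ has an orthonormal basis
$e_1,\dots,e_d$ over $\F_3$ and $d=6$, $7$, $8$, respectively. The group $Z$ is
generated by the involution that negates $U=\langle e_1,\dots,e_4\rangle$ and
fixes $U^\perp$. We have $\Omega(U)=\mathrm{SL}_2(3)\circ\mathrm{SL}_2(3)$, and
$E$ is the image of $O_2(\Omega(U))\times O_2(\Omega(U^\perp))$. The first
factor is $Q_8\circ Q_8$, and the second is $2$, $2^2$ or $Q_8\circ Q_8$.

Let $Z_y$ be generated by the diagonal involution that negates $e_1$, $e_2$,
$e_5$, $e_6$. Then $Z_y\le E$. The permutation $(3\,5)(4\,6)$ of the basis
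interchanges $Z$ and $Z_y$, so $y\sim1$. On $U$, our involution is a noncentral
involution of $Q_8\circ Q_8$. Its commutator with its conjugate by an element
of order three in one factor $\mathrm{SL}_2(3)$ generates $Z$.

\emph{Row 14.} With $V=\F_4^4$ as in row 6 and $\omega$ of order three, we have
$Z=\langle\operatorname{diag}(\omega,\omega,\omega,1)\rangle$ and
$E=O_3(\GU_3(2))\times\GU_1(2)\cong3^{1+2}\times3$. The first factor contains
all diagonal matrices of determinant one. So $E$ contains
$Z_y=\langle\operatorname{diag}(1,\omega,\bar\omega,\omega)\rangle$. For the
$\F_4$-structure on $V_2\perp V_3\perp V_4$ in which $Z_y$ is scalar, the
generator of $Z$ acts as $\operatorname{diag}(\omega,\bar\omega,1)$. Hence
$Z\le E_y$ and $y\sim1$. The conjugates of $Z_y$ under $\GU_3(2)$ do not all
commute, since their projections generate $3^{1+2}$.

\emph{Rows 15 and 16.} A Sylow $3$-subgroup $P$ of $H\cap T$ is a Sylow
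subgroup of $T$, and it lies in a subgroup $X\cong\Omega_7(3)$, respectively
$X\cong\POm_8^+(3){:}S_3$. The center of $P$ is a long root subgroup $X_\gamma$
of order three, so $Z=X_\gamma$. The group $E\le P$ is normal in $N_X(Z)$, and
$O_3(N_X(Z))$ is the unipotent radical of order $3^7$, respectively $3^9$.
Hence $E$ is this unipotent radical. Write $\gamma=\alpha+\beta$ with long
roots $\alpha$, $\beta$. Both make the angle $\pi/3$ with $\gamma$, so
$X_\alpha$ and $X_\beta$ correspond to neighbors of $1$. But
$[X_\alpha,X_\beta]=Z$.
\end{proof}

\subsection{Short suborbits}

\begin{lemma}\label{Lm:Cases3}
A group in rows $17$--$21$ of Table \ref{Tb:Cases} carries no loop.
\end{lemma}
\begin{proof}
We may take $G=\aut T=T.2$, and we apply Lemma \ref{Lm:Algebra}(ii) with $m$
the least degree of a nontrivial irreducible character of $T$. Note that if $X$
is a subgroup not contained in $H$, then the $H$-images of
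$X(1)\setminus\{1\}$ cover an $H$-orbit of length
\begin{displaymath}
    k\le|H:H\cap X|\,(|X:H\cap X|-1).
\end{displaymath}

In rows 17 and 18, let $X$ be the other one of the two maximal subgroups of
order $384$, chosen to share a Sylow $2$-subgroup with $H$. In row 19, let
$X=3^2{:}2S_4$ contain $O_3(H)$, so that $|H|=216$ and $|H\cap X|=108$. In all
three cases $k\le6$, $n\ge495$ and $m=11$. We obtain a derangement whose
centralizer has order greater than $896$. But nontrivial elements of $M_{12}.2$
have centralizers of order at most $480$.

In row 20, let $X=2^{1+4}.S_5$ share a Sylow $2$-subgroup with $H$. Then
$k\le3\cdot4$, $n=525$ and $m=14$, so some derangement has a centralizer of
order greater than $598$. It is then an involution or an element of class $3A$.
But $n$ is odd, and $H$ contains a subgroup of order nine, hence the center of
a Sylow $3$-subgroup, which is generated by an element of class $3A$.

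In row 21, $n=144$ and $H\cap T=13{:}3$. An element of order three in $H$ fixes
six points, so $H\cap T$ has exactly five orbits of length $13$. One of them is
invariant under $H$. As $m=12$, some derangement has a centralizer of order
greater than $120$, whereas the maximum for nontrivial elements is $108$.
\end{proof}

\section{The structure theorem}\label{Sc:Structure}

\begin{proposition}\label{Pr:Primitive}
Let $X$ be a finite nonsolvable primitive group with solvable point stabilizers
that carries a loop $K$. Then $K=\Gamma^k$ for some $k\ge1$, the socle of $X$
is $T^k$ in the product action, and
\begin{enumerate}
\item[(i)] $T=\PSL_2(q)$, $q\ge4$, and $\Gamma$ is the projective line, or
\item[(ii)] $T=\PSL_3(q)$, $q\le3$, and $\Gamma$ is the projective plane.
\end{enumerate}
If $K$ is simple, then $k=1$.
\end{proposition}
\begin{proof}
Being nonsolvable, $X$ is not affine. By \cite[Theorem 1.1]{LZ}, we have
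$T^k\unlhd X\le Y\wr S_k$ in the product action on $\Gamma^k$, where $Y$ is
almost simple with socle $T$ and acts primitively on $\Gamma$ with solvable
stabilizers. By Lemma \ref{Lm:Product}, $\mlt K\le Y^k$. So the projection onto
the first coordinate defines a factor loop of $K$ that is carried by $Y$. In
particular, $k=1$ if $K$ is simple.

By Lemma \ref{Lm:Regular}, $Y$ is one of the groups of Theorem
\ref{Th:Burness}. Cases (ii) and (iii) of that theorem are excluded by Lemmas
\ref{Lm:Subsets} and \ref{Lm:Partitions}, case (iv) by Lemmas \ref{Lm:Ree} and
\ref{Lm:Cases1}, and case (v) by Lemmas \ref{Lm:Cases1}--\ref{Lm:Cases3}. So
the action is parabolic. By Lemmas \ref{Lm:Parabolic}, \ref{Lm:Unitary},
\ref{Lm:Ree} and \ref{Lm:Suzuki}, $T=\PSL_d(q)$ acts on a projective space. The
stabilizer involves $\PSL_{d-1}(q)$, so either $d=2$, or $d=3$ and $q\le3$.
\end{proof}

The group induced by $\mlt Q$ on a normal subloop $K$ can be much larger than
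$\mlt K$, and $\mathrm{PGL}_2(q)$ carries a cyclic group for every $q$. The
next result shows that this does not lead to new examples.

\begin{proposition}\label{Pr:Minimal}
Let $Q$ be a finite loop with $\inn Q$ solvable, and let $K$ be a minimal
normal subloop of $Q$. Then either the kernel of $\mlt Q\to\mlt(Q/K)$ is
solvable, or $K$ is exceptional and $Q\cong K\times Q/K$.
\end{proposition}
\begin{proof}
Put $G=\mlt Q$ and denote the kernel by $M$. The setwise stabilizer of $K$ in
$G$ induces on $K$ a primitive group $X$ that carries $K$ and has solvable
point stabilizers. The pointwise stabilizer of $K$ lies in $\inn Q$ and is
solvable. Hence $M$ is solvable if $X$ is, and we may assume that $X$ is as in
Proposition \ref{Pr:Primitive}.

The solvable radical of $M$ induces a solvable normal subgroup of $X$, so it
fixes $K$ pointwise. Being normal in $G$, it is trivial. Therefore $M$ acts
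faithfully on $K$, as a nontrivial normal subgroup of $X$. It follows that the
socle of $M$ is a normal subgroup $N=T_1\times\cdots\times T_k$ of $G$ that
acts on $K$ as the socle of $X$.

Let $\Omega$ be the set of the stabilizers $N_u$, $u\in Q$. The mapping
$u\mapsto N_u$ is $G$-equivariant, so its fibers are the cosets of a normal
subloop $K^*$, and we identify $\Omega$ with the loop $Q/K^*$. Distinct points
of $K$ have distinct stabilizers in $N$, so $K$ maps injectively into $\Omega$.

We claim that $N$ is transitive on $\Omega$. In case (i) of Proposition
\ref{Pr:Primitive} this is Sylow's theorem, since the members of $\Omega$ are
normalizers of Sylow subgroups of $N$ for the defining characteristic. In case
(ii), a member of $\Omega$ is a product of maximal parabolic subgroups. We
write it as $u=(u_1,\dots,u_k)$, where $u_i$ is a point or a line of the plane
of $T_i$. Call $u$ and $v$ \emph{close} if $u_i$ and $v_i$ are equal or
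incident for every $i$. This relation is $G$-invariant.

Suppose that $\Omega$ contains an $N$-orbit other than that of $1$. This orbit
contains some $y$ close to $1$. By \eqref{Eq:Basic}, an element $g\in G$ that
induces $R_y$ on $\Omega$ maps every $u$ to an element close to $u$. If $g$
conjugated $T_j$ to $T_i$ with $i\ne j$, we could vary $u_j$ and keep $u_i$
fixed, making $(gu)_i$ run through all points or all lines. This is impossible,
so $g$ normalizes every $T_i$. For some $i$ it interchanges points and lines,
and thus induces a correlation under which every point is incident with its
image. Such a correlation comes from a nondegenerate alternating form in
dimension three, which does not exist. The claim is proved.

Hence $K\to Q/K^*$ is an isomorphism of loops. The natural homomorphism
$Q\to Q/K^*\times Q/K$ is injective, and it is an isomorphism by comparing
orders. Thus $Q\cong K\times Q/K$, and $K$ is simple by minimality. So $k=1$.
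The isomorphism $K\to Q/K^*$ commutes with the action of $N$, and $N$ acts on
$Q/K^*$ as a subgroup of $\mlt(Q/K^*)$. Therefore $T\le\mlt K\le X$, and $K$ is
exceptional by Lemma \ref{Lm:Exceptional}.
\end{proof}

The following observation allows us to include infinite loops.

\begin{lemma}\label{Lm:Finite}
If $\inn Q$ is finite, then $Q/Z(Q)$ is finite.
\end{lemma}
\begin{proof}
Let $G=\mlt Q$ and $H=\inn Q$. By \eqref{Eq:Basic}, which does not require
finiteness, every conjugate of $R_y$ maps $1$ into the finite set $H(y)$. So
$R_y$ has finitely many conjugates. The same is true of $L_y$, and hence of
every element of $G$. Thus $C_G(H)$ has finite index. It maps $1$ to fixed
points of $H$, so it stabilizes the block $Z(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
If (i) and (ii) hold, then $\inn Q$ maps onto the solvable group $\inn(Q/S)$
with a solvable kernel.

Conversely, let $\inn Q$ be solvable, and assume first that $Q$ is finite. We
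find $S$ satisfying (i) and (ii) by induction on $|Q|$. Let $K$ be a minimal
normal subloop, and let $S_1$ be the normal subloop of $Q/K$ provided by
induction. In the first case of Proposition \ref{Pr:Minimal}, let $S$ be the
preimage of $S_1$. In the second case, let $S=1\times S_1\le K\times Q/K$.
Conditions (i) and (ii) hold in both cases. The translations by elements of $S$
lie in the kernel in (ii), so $\mlt S$ is solvable, and $S$ is solvable by
\cite{Vesanen}.

If $Q$ is infinite, apply the finite case to $Q/Z(Q)$, using Lemma
\ref{Lm:Finite}, and let $S$ be the preimage of the resulting subloop. It is
solvable. The kernel of $\mlt Q\to\mlt(Q/Z(Q))$ is contained in the product of
$\inn Q$ with the central subgroup $\{L_z;\;z\in Z(Q)\}$, so it is solvable,
too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cr:Main}]
Exceptional loops and their multiplication groups are not solvable, so each of
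(i), (ii) implies (iii). If (iii) holds, then $S=Q$ in Theorem \ref{Th:Main},
which yields (i) and (ii). If (iii) fails, then $\inn Q$ maps onto $S_4$ or
onto $3^2{:}\GL_2(3)$, and the latter group maps onto
$\mathrm{PGL}_2(3)\cong S_4$.
\end{proof}

\section{Infinite loops}\label{Sc:Infinite}

Our examples rest on the solvability of the supergroup $\GL(1|1)$. The use of
Grassmann envelopes to produce counterexamples is well established for
nonassociative algebras \cite{Shestakov}.

Consider the exterior algebras without identity over $\F_p$ on $3^i$
generators, $i\ge0$. Embed each in the next by sending its generators to
products of disjoint triples of generators, and let
$\Lambda=\Lambda_0\oplus\Lambda_1$ be the union, split into its even and odd
parts. The algebra $\Lambda$ is locally nilpotent, $\Lambda_0$ is central, and
$\xi\eta=-\eta\xi$, $\xi^2=0$ for $\xi$, $\eta\in\Lambda_1$. Every odd monomial
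is a product of an even and an odd monomial. Every even monomial is a product
of two odd monomials, and also of two even ones.

For $\kappa\in\{0,1\}$, let $Q_\kappa$ be the set $\Lambda_0\times\Lambda_1$
with the multiplication
\begin{equation}\label{Eq:Super}
    (a,\xi)(b,\eta)=(1+\kappa ab)^{-1}\,(a+b+\xi\eta,\;\xi+\eta+a\eta).
\end{equation}

\begin{lemma}\label{Lm:SuperSolvable}
$Q_\kappa$ is a loop, and both $\mlt Q_0$ and $\inn Q_1$ are solvable of
derived length at most four.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the group of all $3\times3$ matrices $I+X$, where the
entries of $X$ in positions $(1,3)$, $(2,3)$, $(3,1)$, $(3,2)$ lie in
$\Lambda_1$ and the others in $\Lambda_0$. Identify $(b,\eta)$ with the column
$(1,b,\eta)^{\mathsf T}$, taken up to a factor from $1+\Lambda_0$. Then
$\mathcal G$ acts on $Q_\kappa$, and the translations $L_{(a,\xi)}$,
$R_{(a,\xi)}$ are induced by
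\begin{displaymath}
    \begin{pmatrix}1&\kappa a&0\\a&1&\xi\\\xi&0&1+a\end{pmatrix},\qquad
    \begin{pmatrix}1&\kappa a&0\\a&1&-\xi\\\xi&\xi&1\end{pmatrix}.
\end{displaymath}
So $Q_\kappa$ is a loop with neutral element $(0,0)$.

Let $\mathcal A$ be the group of $2\times2$ matrices $I+X$, where $X$ has
diagonal entries in $\Lambda_0$ and the other two entries in $\Lambda_1$. It is
generated by its diagonal matrices and by the matrices $x(\xi)=I+\xi E_{12}$,
$y(\eta)=I+\eta E_{21}$. We have
\begin{displaymath}
    x(\xi)y(\eta)=(1+\xi\eta)\,y(\eta)x(\xi).
\end{displaymath}
Hence the scalars and the matrices $x(\xi)$, $y(\eta)$ generate a subgroup of
nilpotency class two. This subgroup is normal with an abelian factor, so
$\mathcal A$ has derived length at most three.

For $\kappa=0$, the matrices of all translations have first row $(1,0,0)$. For
any $\kappa$, an inner mapping is induced by a matrix with first column
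$(1,0,0)^{\mathsf T}$. Each of these two conditions defines a subgroup of
$\mathcal G$ that is an extension of an abelian group by $\mathcal A$.
\end{proof}

\begin{lemma}\label{Lm:Perfect}
$Q_0'=Q_0$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a homomorphism from $Q_0$ to an abelian group. Put
$f(a)=\varphi(a,0)$ and $g(\xi)=\varphi(0,\xi)$. Then $f$ is additive, and
$\varphi(a,\xi)=f(a)+g(\xi)$ because $(a,\xi)=(0,\xi)(a,0)$. By
\eqref{Eq:Super},
\begin{displaymath}
    f(\xi\eta)+g(\xi+\eta+a\eta)=g(\xi)+g(\eta).
\end{displaymath}
Comparing with the case $a=0$, we see that $g(\zeta+a\eta)=g(\zeta)$ for all
$\zeta$, $\eta\in\Lambda_1$ and $a\in\Lambda_0$. The products $a\eta$ generate
the additive group $\Lambda_1$, so $g=0$. Then $f(\xi\eta)=0$ for all $\xi$,
$\eta$, and $f=0$.
\end{proof}

\begin{lemma}\label{Lm:Nonsolvable}
If $p$ is odd, then $\mlt Q_1$ is not solvable.
\end{lemma}
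\begin{proof}
The permutations $L_{(0,\xi+\eta)}^{-1}L_{(0,\xi)}L_{(0,\eta)}$ and
$L_{(a,0)}$ preserve $\Lambda_0\times0$. They act on it by
$b\mapsto b+\xi\eta$ and $b\mapsto(a+b)/(1+ab)$. So the stabilizer of this set
induces the fractional linear mappings with matrices $I+\varepsilon E_{21}$ and
$I+\varepsilon(E_{12}+E_{21})$, for every even monomial $\varepsilon$. As
$\varepsilon^2=0$, it also induces $I+\varepsilon E_{12}$. For even monomials
$\varepsilon$, $\varepsilon'$ and matrices $X$, $Y$ over $\F_p$, we have
\begin{displaymath}
    [I+\varepsilon X,\,I+\varepsilon'Y]=I+\varepsilon\varepsilon'(XY-YX).
\end{displaymath}
Every even monomial is a product of two even monomials, so all matrices
$I+\varepsilon(E_{11}-E_{22})$ are commutators of the above, and all matrices
$I+2\varepsilon E_{12}$, $I+2\varepsilon E_{21}$ are commutators in turn. Since
$p$ is odd, the matrices $I+\varepsilon E_{12}$, $I+\varepsilon E_{21}$ generate
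a perfect group. This group acts nontrivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Infinite}]
Restricting \eqref{Eq:Super} to the finite exterior algebras yields a chain of
finite subloops with union $Q_\kappa$. Their multiplication groups are induced
by finite $p$-subgroups of $\mathcal G$. Parts (i) and (ii) now follow from
Lemmas \ref{Lm:SuperSolvable}--\ref{Lm:Nonsolvable}. For $\kappa=0$, the finite
subloops in the chain are solvable and their multiplication groups have derived
length at most four. Their own derived lengths are unbounded, since otherwise
$Q_0$ would be solvable.
\end{proof}

\section{Open problems}

The inner mapping group of $Q_0$ has derived length at most three, and so does
$S_4$. We were not able to decide what happens below this bound for infinite
loops.

\begin{problem}
Let $Q$ be a loop with a solvable inner mapping group.
\begin{enumerate}
\item[(i)] Is $Q$ solvable if $\inn Q$ is metabelian?
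\item[(ii)] Can $Q$ be infinite and simple?
\item[(iii)] If $Q$ is finite and $\inn Q$ is supersolvable, can the
solvability of $Q$ be proved without the classification of finite simple
groups?
\end{enumerate}
\end{problem}

\end{document}
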